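\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Groups of positive weighted gradient and their zero-one quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ershov and Jaikin-Zapirain proved that a group of positive weighted deficiency maps onto an infinite residually finite group whose finitely generated subgroups are all finite or of finite index. We replace weighted deficiency by an invariant defined through finite modules and extend this theorem in two directions. The new hypothesis also holds for finitely generated groups of positive $p$-gradient, in particular for virtually residually-$p$ groups with positive first $\ell^2$-Betti number. The new conclusion covers infinitely generated subgroups: for instance, any countable family of locally finite or elementary amenable subgroups can be made finite. Examples show that the restriction on these subgroups and the residual assumption cannot be dropped.
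\end{abstract}
\maketitle

\section{Introduction}

\subsection{What this paper is about}
Let $\Gamma$ be a finitely generated group which is not virtually cyclic. Following \cite{EJ}, we call $\Gamma$ \emph{locally zero-one} if each finitely generated subgroup has finite order or finite index, and \emph{globally zero-one} if this is true of all subgroups. Ershov and Jaikin-Zapirain \cite[Theorems 1.5 and 8.2]{EJ} showed that every group of positive weighted deficiency (PWD), and more generally of positive virtual weighted deficiency (PVWD), has a residually finite locally zero-one quotient.

Their proof keeps track of a presentation whose relators have finite total weight. This limits it in two places. It cannot start from a group whose relators are not under control. And it makes an infinitely generated subgroup finite only when that subgroup has a generating set of finite weight \cite[Theorem 5.1(b)]{EJ}. In this paper we dispense with the presentation and obtain results in both situations.

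\subsection{Weighted gradient}
Let $U$ be a finitely generated pro-$p$ group with augmentation ideal $I_U$, and let $W$ be a valuation on $U$. If a finite $\mathbb F_p[[U]]$-module $M$ has a norm compatible with $W$, then both $M$ and $I_U\otimes M$ have weighted dimensions. The \emph{weighted gradient} of $U$ is the infimum of the ratios $\|I_U\otimes M\|/\|M\|$, minus one. This leads to the class of groups of \emph{positive weighted gradient} (PWG), defined precisely in Section~3.

Recall that the \emph{$p$-gradient} of a finitely generated group with pro-$p$ completion $U$ is $\inf_V (d(V)-1)/[U:V]$, where $V$ runs over the open normal subgroups of $U$.

\begin{Proposition}\label{classes}
A finitely generated group $\Gamma$ has PWG in each of the following cases:
\begin{itemize}
\item[(a)] $\Gamma$ has PWD or PVWD;
\item[(b)] some normal subgroup of finite index has positive $p$-gradient;
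\item[(c)] $\Gamma$ is virtually residually-$p$ and $b_1^{(2)}(\Gamma)>0$.
\end{itemize}
\end{Proposition}

\subsection{Residually finite monsters}
We call a group \emph{thin} if none of its finitely generated subgroups has PWG. A thin group need not be finitely generated. Here is our main result.

\begin{Theorem}\label{main}
Let $\Gamma$ be a group of positive weighted gradient, and let $\mathcal F$ be a countable family of thin subgroups of $\Gamma$. Then $\Gamma$ has a quotient $\Omega$ such that
\begin{itemize}
\item[(i)] $\Omega$ is residually finite, virtually $p$-torsion and hereditarily just-infinite;
\item[(ii)] $\Omega$ is locally zero-one;
\item[(iii)] every member of $\mathcal F$ has finite image in $\Omega$.
\end{itemize}
If $\Gamma$ has positive weighted $p$-deficiency or positive $p$-gradient, then $\Omega$ can be taken to be $p$-torsion.
\end{Theorem}

The case $\mathcal F=\emptyset$ shows that a group is thin whenever none of its finitely generated subgroups has an infinite residually finite torsion quotient. So locally finite and locally solvable groups are thin. So are elementary amenable groups, since elementary amenable torsion groups are locally finite \cite{Ch}.

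Part (iii) goes beyond \cite{EJ} already for Golod--Shafarevich groups. Every infinite subgroup of infinite index in $\Omega$ is locally finite, and (i) and (ii) alone would only make the members of $\mathcal F$ locally finite. Since finitely generated linear groups are virtually residually-$p$ for some $p$, we also obtain the following.

\begin{Corollary}\label{cor}
A finitely generated group has a residually finite locally zero-one quotient if it has positive $p$-gradient, or if it has positive first $\ell^2$-Betti number and is virtually residually-$p$ (for example, linear).
\end{Corollary}

For finitely presented groups this follows from \cite{EJ}, because a suitable open subgroup of the pro-$p$ completion is then Golod--Shafarevich. The point is that the relators may now be arbitrary. We do not know whether every PWG group has a PVWD quotient.

\subsection{What cannot be improved}
One would like to replace ``locally'' by ``globally'' in Theorem~\ref{main}, or at least to allow arbitrary subgroups in $\mathcal F$. One would also like to drop the residual-$p$ assumption in Corollary~\ref{cor}. All three statements are false.

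\begin{Theorem}\label{limits}
\begin{itemize}
\item[(a)] For every prime $p$ there is a $p$-torsion PWD group none of whose residually finite quotients is globally zero-one.
\item[(b)] There are a PWG group $\Gamma$ and a subgroup of $\Gamma$ whose image in every infinite quotient of $\Gamma$ is infinite and of infinite index.
\item[(c)] There is a finitely generated residually finite group with positive first $\ell^2$-Betti number which has no locally zero-one quotient.
\end{itemize}
\end{Theorem}

Whether a residually finite globally zero-one group exists at all (see \cite[\S 8.1]{EJ} and \cite[\S 13]{Er}) is \emph{not} settled here. Part (a) shows only that such a group cannot be produced by a theorem valid for all PWD groups.

\subsection{Earlier work}
Infinite $p$-torsion groups of positive gradient were constructed by Osin \cite{Os} and Schlage-Puchta \cite{SP}. Barnea and Schlage-Puchta \cite{BSP} showed that positivity of the mod $p$ homology gradient passes to a suitable $p$-torsion quotient.

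The plan of Section~4, namely the dichotomy according to weighted index followed by a contraction of the valuation, is taken from \cite[\S 5]{EJ}. Its last step is due to Golod \cite{Go}. Lemma~\ref{tensor} is a weighted form of the familiar monotonicity of normalized mod $p$ Betti numbers, and Lemma~\ref{regular} is a form of Jennings' theorem. Section~5 adapts the use of cocycles that are inner on a subgroup, known from $\ell^2$-cohomology \cite{PT}. The examples in Theorem~\ref{limits} rest on results of Golod, Shunkov and Kionke--Schesler.

\subsection{Organization}
Section~2 introduces normed modules, and Section~3 establishes the basic properties of weighted gradient. Finitely generated subgroups are treated in Section~4 and thin subgroups in Section~5. Theorems~\ref{main} and~\ref{limits} are proved in Section~6.

\section{Preliminaries}

We put $k=\mathbb F_p$ and $[g,h]=g^{-1}h^{-1}gh$. Subgroups of profinite groups are closed unless called abstract, and generation is topological. Throughout, $U$ is a finitely generated pro-$p$ group and $I_U$ is the augmentation ideal of $k[[U]]$.

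\subsection{Normed spaces}
A \emph{normed space} is a finite-dimensional $k$-space $E$ with a function $|\cdot|:E\to[0,\infty)$ such that $|0|=0$ and $|a+b|\le\max\{|a|,|b|\}$. Nonzero vectors may have norm $0$. Put $E_t=\{a:|a|\le t\}$ and
\[
\|E\|=\int_0^\infty\dim(E/E_t)\,dt .
\]
A basis is \emph{adapted} if it contains a basis of every $E_t$. Such bases exist.

A spanning family $(e_a)$ has at least $\dim(E/E_t)$ members of norm greater than $t$. Integrating over $t$ gives
\begin{equation}\label{span}
\sum_a|e_a|\ge\|E\|,
\end{equation}
and for a basis equality holds if and only if the basis is adapted. In particular, a surjection that does not increase norms does not increase $\|\cdot\|$. Also, if $S\subseteq E$ is spanned by a family $(s_a)$, then the quotient norm satisfies
\begin{equation}\label{quot}
\|E/S\|\ge\|E\|-\sum_a|s_a| .
\end{equation}
Direct sums are given the maximum norm.

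\subsection{Pseudo-valuations and standard chains}
As in \cite[\S 2.2]{EJ}, a \emph{pseudo-valuation} on $U$ is a continuous function $W:U\to[0,1)$ satisfying
\[
W(gh)\le\max\{W(g),W(h)\},\qquad W([g,h])\le W(g)W(h),\qquad W(g^p)\le W(g)^p .
\]
It is invariant under conjugation and inversion. For $\alpha>0$ the sets $U_\alpha=\{W\le\alpha\}$ and $U_{<\alpha}=\{W<\alpha\}$ are open normal subgroups. We also write $W$ for its restrictions to subgroups and for the induced pseudo-valuations $W(gN)=\min_{h\in gN}W(h)$ on quotients. For a family $R$ of elements, $W(R)=\sum_{r\in R}W(r)$.

Let $\alpha=\max W$. A subgroup $V$ of index $p$ is \emph{standard} if $W=\alpha$ on $U\setminus V$. Every nontrivial $U$ has such a subgroup; when $\alpha>0$ we take one containing $U_{<\alpha}$. A \emph{standard chain} is a chain $U=V_0>V_1>\cdots$ in which each term is standard in the preceding one, continued as long as possible. We write
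\[
\alpha_j=\max W|_{V_j},\qquad \tau_j=1+\alpha_j+\dots+\alpha_j^{p-1}.
\]
Suppose that $W$ vanishes only at $1$. Then the chain passes through every $U_\alpha$, so it is a base of neighborhoods of $1$. Moreover $V_j$ is normal in $U$ and $V_j/V_{j+1}$ is central in $U/V_{j+1}$.

A subgroup $H$ \emph{hits} the index $j$ if $H\cap V_j\not\le V_{j+1}$, and \emph{misses} it otherwise. We let $\theta_n(H)$ be the product of the $\tau_j$ over the indices $j<n$ hit by $H$.

\subsection{Normed modules}
Let $\omega:U\to[0,1)$ be any function with $\sup\omega<1$. An \emph{$\omega$-module} is a finite continuous left $k[[U]]$-module $M$ with a norm such that
\[
|(g-1)m|\le\omega(g)|m|\qquad(g\in U,\ m\in M).
\]
The group then acts by isometries.

Let $\Delta$ be a finitely generated profinite right $k[[U]]$-module with a generating set $S$ and a function $w:S\to[0,\infty)$. We give
\[
\Delta(M)=\Delta\,\widehat\otimes_{k[[U]]}M
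\]
the largest norm for which $|s\otimes m|\le w(s)|m|$ for all $s\in S$ and $m\in M$. For every $t'>t$, the elements $s\otimes m$ with $w(s)|m|\le t'$ span a space containing $\Delta(M)_t$. Together with \eqref{span} this gives
\begin{equation}\label{cost}
\|\Delta(M)\|=\inf\Big\{\sum_a w(s_a)|m_a| : \text{the $s_a\otimes m_a$ span }\Delta(M)\Big\}.
\end{equation}

The main example is $\Delta=I_U$, with generators $g-1$ of weight $\omega(g)$. We write $g*m=(g-1)\otimes m$, so that
\[
(gh)*m=g*hm+h*m .
\]
Another example is $\Delta=k[[H\backslash U]]$ with one generator of weight $1$. Here $\Delta(M)$ is the space of coinvariants $M_H$ with the quotient norm.

\begin{Lemma}\label{tensor}
Let $M$ and $P$ be $\omega$-modules. Give $M\otimes_kP$ the diagonal action and the norm for which the product of adapted bases is adapted and $|m\otimes e|=|m||e|$ on this basis. Then $M\otimes P$ is an $\omega$-module, and
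\[
\|M\otimes P\|=\|M\|\,\|P\|,\qquad \|\Delta(M\otimes P)\|\le\|\Delta(M)\|\,\|P\| .
\]
\end{Lemma}

\begin{proof}
We have $|m\otimes e|\le|m||e|$ for all $m$ and $e$, and
\[
(g-1)(m\otimes e)=(g-1)m\otimes ge+m\otimes(g-1)e .
\]
So $M\otimes P$ is an $\omega$-module, and the first formula is clear.

The subspaces $P_t$ are submodules and $U$ acts unipotently. Hence $P$ has an adapted basis $e_1,\dots,e_n$ with $(g-1)e_i\in\langle e_1,\dots,e_{i-1}\rangle$. This filters $M\otimes P$ by copies of $M$. If the $s_a\otimes m_a$ span $\Delta(M)$, then by right exactness the $s_a\otimes(m_a\otimes e_i)$ span $\Delta(M\otimes P)$. Now apply \eqref{cost}.
\end{proof}

\section{Some properties of weighted gradient}

\begin{Definition}
For an $\omega$-module $M$ with $\|M\|>0$, put $r_U(M)=\|I_U(M)\|/\|M\|$. The \emph{weighted gradient} of $U$ is
\[
\grad_\omega(U)=\inf_M r_U(M)-1 .
\]
A profinite group $G$ has \emph{PWG} if it has a finitely generated open normal pro-$p$ subgroup $U$ with a $G$-invariant pseudo-valuation $W$ such that $\grad_W(U)>0$. A finitely generated abstract group has \emph{PWG} if it admits a homomorphism with dense image to such a group $G$.
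\end{Definition}

If a quotient of a finitely generated group has PWG, so does the group. Hence subgroups and quotients of thin groups are thin.

\subsection{Adding relators and contracting}

\begin{Lemma}\label{relators}
Let $U$ be open and normal in $G$, and let $W$ be a $G$-invariant pseudo-valuation on $U$. If $N$ is the normal closure in $G$ of $R\subseteq U$, then
\[
\grad_W(U/N)\ge\grad_W(U)-[G:U]\,W(R).
\]
\end{Lemma}

\begin{proof}
Replacing $R$ by its conjugates under a transversal, we may assume $G=U$. A $W$-module $M$ for $U/N$ is also one for $U$.

The kernel of $I_U\to I_{U/N}$ is the closed ideal generated by the elements $r-1$, $r\in R$. For $a\in I_U$ and $b\in k[[U]]$ we have
\[
a(r-1)b\otimes m=a\otimes(r-1)bm=0 .
\]
So $I_{U/N}(M)$ is the quotient of $I_U(M)$ by the span of the $r*m$, and its norm is the quotient norm. Let $m$ run over an adapted basis and apply \eqref{quot}.
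\end{proof}

In particular, factoring out $\{W=0\}$ does not decrease the gradient. So when looking for a PWG quotient we may assume that $W$ vanishes only at $1$.

\begin{Lemma}\label{saturate}
For every $\omega$ there is a pseudo-valuation $W\le\omega$ with $\grad_W(U)=\grad_\omega(U)$. It is invariant under every automorphism of $U$ preserving $\omega$.
\end{Lemma}

\begin{proof}
Let $W(g)$ be the least $\lambda\ge0$ such that $|(g-1)m|\le\lambda|m|$ in all $\omega$-modules. Then $W\le\omega$, the $W$-modules are exactly the $\omega$-modules, and the invariance is clear. The three required inequalities follow from
\begin{gather*}
gh-1=g(h-1)+(g-1),\qquad g^p-1=(g-1)^p,\\
[g,h]-1=g^{-1}h^{-1}\big((g-1)(h-1)-(h-1)(g-1)\big).
\end{gather*}
On the open subgroup $\{g:g-1\in I_U^n\}$ we have $W\le(\sup\omega)^n$. Since also $W(g^{-1})=W(g)$, the function $W$ is continuous.

It remains to compare the norms $|\cdot|_W\le|\cdot|_\omega$ on $I_U(M)$. The formula
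\[
g(m,\xi)=(gm,\ \xi+g*m)
\]
defines an action on $M\oplus I_U(M)$. With the norm $|\cdot|_\omega$ on the second summand, this is an $\omega$-module. Applying the definition of $W$ to $(m,0)$ gives $|g*m|_\omega\le W(g)|m|$. Hence $|\cdot|_\omega\le|\cdot|_W$ by maximality of $|\cdot|_W$.
\end{proof}

\begin{Corollary}\label{contract}
Let $W$ be a $G$-invariant pseudo-valuation on $U$ and let $c\ge1$. There is a $G$-invariant pseudo-valuation $W'\le W/c$ with
\[
1+\grad_{W'}(U)\ge\big(1+\grad_W(U)\big)/c .
\]
\end{Corollary}

\begin{proof}
A $(W/c)$-module $M$ is a $W$-module, and passing from $W$ to $W/c$ divides the norm on $I_U(M)$ by $c$. Apply Lemma~\ref{saturate} to $\omega=W/c$.
\end{proof}

\subsection{Open subgroups}

\begin{Lemma}\label{induce}
Let $V$ be standard in $U$, let $\alpha=\max W$, and put $\tau=1+\alpha+\dots+\alpha^{p-1}$. For every $W$-module $M$ of $V$, the induced module $N$ has a norm extending that of $M$ which makes it a $W$-module, with
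\[
\|N\|=\tau\|M\|,\qquad \|I_U(N)\|\le\|I_V(M)\|+(\tau-1)\|M\| .
\]
Consequently $\grad_W(V)\ge\tau\grad_W(U)$.
\end{Lemma}

\begin{proof}
Take $x\in U\setminus V$ and put $y=x-1$. Then $N=\bigoplus_{j<p}y^j\otimes M$. Define
\[
\Big|\sum_j y^j\otimes m_j\Big|=\max_j\alpha^j|m_j| ,
\]
so that $\|N\|=\tau\|M\|$. Since $y^p=x^p-1$ and $W(x^p)\le\alpha^p$, we have $|yn|\le\alpha|n|$ on $N$.

We show by induction on $j$ that $N_j=\bigoplus_{i\le j}y^i\otimes M$ is a $W$-module for $V$. The case $j=0$ is the hypothesis. Let $j\le p-2$, $n\in y^j\otimes M$ and $v\in V$. Then $|yn|=\alpha|n|$ and
\[
(v-1)yn=y(v^x-1)n+v([v,x]-1)n .
\]
Both terms lie in $N_{j+1}$ and have norm at most $W(v)\alpha|n|$. This completes the induction.

An element $g\notin V$ has the form $x^iv$. Hence $|(g-1)n|\le\max\{\alpha,W(v)\}|n|=W(g)|n|$, and $N$ is a $W$-module for $U$.

As a right $k[[V]]$-module, $I_U=I_V\oplus\bigoplus_{j=1}^{p-1}y^jk[[V]]$. Therefore $I_U(N)=I_U\otimes_{k[[V]]}M$ is spanned by the image of $I_V(M)$ and by the elements
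\[
x*(y^{j-1}\otimes m)\qquad(1\le j\le p-1),
\]
which have norm at most $\alpha^j|m|$. Now \eqref{span} gives the stated inequality. It can be rewritten as $r_V(M)-1\ge\tau\,(r_U(N)-1)$, which proves the last assertion.
\end{proof}

\begin{Corollary}\label{infinite}
Along a standard chain,
\[
\grad_W(V_n)\ge\tau_0\cdots\tau_{n-1}\grad_W(U).
\]
In particular, PWG groups are infinite.
\end{Corollary}

\begin{proof}
Iterate Lemma~\ref{induce}. A standard chain in a finite group ends with the trivial group, whose gradient is $-1$.
\end{proof}

\subsection{Proof of Proposition~\ref{classes}}

(a) By the definitions in \cite[\S\S 4, 6]{EJ}, the group $\Gamma$ maps densely to a profinite group $G$ with an open normal pro-$p$ subgroup $U$ and a $G$-invariant valuation $W$ of the following kind. There are a presentation $\langle X\mid R\rangle$ of $U$ and a weight function $\widetilde W$ on $F=F(X)$ inducing $W$ such that
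\[
\widetilde W(X)-\widetilde W(R)-1>0 .
\]
Here $\widetilde W(f)=w(f-1)$, where $w(a)$ is the largest weight of a monomial in the $x-1$ occurring in $a\in k[[F]]$.

Write $f-1=\sum_x(x-1)\partial_xf$, so that $\widetilde W(x)\,w(\partial_xf)\le\widetilde W(f)$. In a $W$-module $M$ we have $|am|\le w(a)|m|$.

For a finite set $X_0\subseteq X$, let $E=M^{X_0}$ with the norm $\max_x\widetilde W(x)|m_x|$. Put $\delta(f,m)=((\partial_xf)m)_{x\in X_0}$. Then $|\delta(f,m)|\le\widetilde W(f)|m|$. Let $S$ be the span of the $\delta(r,m)$ with $r\in R$. As in Lemma~\ref{relators}, $\delta$ induces a surjection $I_U(M)\to E/S$, and it does not increase norms. By \eqref{quot},
\[
r_U(M)\ge\widetilde W(X_0)-\widetilde W(R).
\]
Letting $X_0$ exhaust $X$ gives $\grad_W(U)\ge\widetilde W(X)-\widetilde W(R)-1>0$.

(b) Let $\Lambda$ be normal of finite index, with pro-$p$ completion $U$ and $p$-gradient $\rho>0$. Completing $\Gamma$ in the pro-$p$ topology of $\Lambda$ gives a profinite group $G$ in which $U$ is open and normal.

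Let $M$ be a finite $U$-module on which the open normal subgroup $V$ acts trivially. Then $M\otimes k[U/V]$ is free of rank $\dim M$ over $k[U/V]$, and it is filtered by $[U:V]$ copies of $M$. Also $\dim I_U(k[U/V])=d(V)+[U:V]-1$. Right exactness therefore gives
\[
\dim I_U(M)\ge(1+\rho)\dim M .
\]

Let $\omega$ be a constant $w<1$ with $w(1+\rho)>1$. For an $\omega$-module $M$ we have $I_U(M)/I_U(M)_t=I_U(M/M_{t/w})$. Integrating over $t$ gives $r_U(M)\ge w(1+\rho)$. So $\grad_\omega(U)>0$, and Lemma~\ref{saturate} provides a $G$-invariant pseudo-valuation of positive gradient.

(c) Ershov and L\"uck \cite{EL} proved that the $p$-gradient of an infinite finitely generated residually-$p$ group is at least its first $\ell^2$-Betti number. Apply this and (b) to a residually-$p$ normal subgroup of finite index. \qed

\section{Key step}

\begin{Theorem}\label{key}
Let $G$ be a profinite group with PWG, and let $H$ be a finitely generated subgroup. Then $G$ has a PWG quotient in which the image of $H$ is finite or open.
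\end{Theorem}

\begin{proof}
Let $U$ and $W$ be as in the definition, and put $\gamma=\grad_W(U)$. We may assume that $W$ vanishes only at $1$ and that $H\le U$. Fix a standard chain $(V_j)$ and put $H_j=H\cap V_j$.

\smallskip
\emph{Case 1: the sum of the $\alpha_j$ over the indices missed by $H$ converges.}
Choose $n$ so that the part of this sum with $j\ge n$ is less than $\gamma/[G:U]$. For each missed $j\ge n$ choose $x_j\in V_j\setminus V_{j+1}$. Then $V_n$ is generated by $H_n$ and these elements. Factor out their normal closure. The image of $H$ is open, and the quotient has PWG by Lemma~\ref{relators}.

\smallskip
\emph{Case 2: this sum diverges.}
We construct finite generating families $Y_j$ of $H_j$, starting from any $Y_0$. If $j$ is missed, put $Y_{j+1}=Y_j$.

If $j$ is hit, then $Y_j$ contains an element $x\notin V_{j+1}$. Multiply the other members of $Y_j\setminus V_{j+1}$ by powers of $x$ to move them into $V_{j+1}$. This does not increase their weights, since these were equal to $\alpha_j$. By Schreier's method, $H_{j+1}$ is generated by $x^p$ and the commutators
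\[
[y,\underbrace{x,\dots,x}_{i}]\qquad(y\in Y_j\setminus\{x\},\ 0\le i<p).
\]
Let $Y_{j+1}$ be this family. Since $\tau_j(1-\alpha_j)=1-\alpha_j^p$,
\[
W(Y_{j+1})\le\alpha_j^p+\tau_j\big(W(Y_j)-\alpha_j\big)=1+\tau_j\big(W(Y_j)-1\big).
\]
With $a=\max\{0,W(Y_0)-1\}$ we obtain $W(Y_n)-1\le a\,\theta_n(H)$.

On the other hand, $\grad_W(V_n)\ge\gamma\,\tau_0\cdots\tau_{n-1}$ by Corollary~\ref{infinite}. The product of the $\tau_j$ over missed indices diverges. So for some $n$ with $V_n$ normal in $G$ we can choose $c$ with
\[
\max\{1,W(Y_n)\}<c<1+\grad_W(V_n).
\]
Corollary~\ref{contract} gives a $G$-invariant pseudo-valuation $W'$ on $V_n$ with positive gradient and $W'(Y_n)<1$.

For a finite family $Y$, let $R_l(Y)$ consist of the left-normed commutators of length $l$ in $Y$ and the powers $y^{p^l}$, $y\in Y$. Then
\begin{equation}\label{golod}
W'(R_l(Y))\le W'(Y)^l+\sum_{y\in Y}W'(y)^{p^l},
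\end{equation}
and this tends to $0$ if $W'(Y)<1$. By Lemma~\ref{relators}, for large $l$ the quotient of $G$ by the normal closure of $R_l(Y_n)$ has PWG. The image of $H_n$ is nilpotent and generated by finitely many torsion elements. So it is finite, and so is the image of $H$.
\end{proof}

\begin{Lemma}\label{abstract}
Let $G$ have PWG, let $\Gamma$ be a dense finitely generated abstract subgroup, and let $\Lambda\le\Gamma$ have open closure. Then $G$ has a PWG quotient in which the image of $\Lambda$ has finite index in the image of $\Gamma$.
\end{Lemma}

\begin{proof}
The group $\Gamma\cap\overline\Lambda\cap U$ has finite index in $\Gamma$, so it has a finite generating set $s_1,\dots,s_r$. We can choose $\lambda_i\in\Lambda\cap U$ with $W(s_i\lambda_i^{-1})$ as small as we wish. Apply Lemma~\ref{relators} to the elements $s_i\lambda_i^{-1}$.
\end{proof}

\section{Thin subgroups}

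In this section we add relators with no bound on their total weight, so Lemma~\ref{relators} is no longer enough.

Assume that $U$ is infinite and that $W$ vanishes only at $1$, and fix a standard chain. Start with the trivial $V_n$-module $k$ with $|1|=1$, and apply Lemma~\ref{induce} $n$ times. This makes $P_n=k[U/V_n]$ a $W$-module with
\[
|1|=1,\qquad \|P_n\|=\tau_0\cdots\tau_{n-1}.
\]

\begin{Lemma}\label{regular}
Let $A$ be a subgroup of $U$.
\begin{itemize}
\item[(a)] $\|(P_n)_A\|\le\|P_n\|/\theta_n(A)$.
\item[(b)] If $A$ is finitely generated, then $\limsup_n r_A(P_n)\le1+\grad_W(A)$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $j<n$ choose $x_j\in V_j\setminus V_{j+1}$, taking $x_j\in A$ if $A$ hits $j$. Order the indices so that those hit by $A$ come first. Since the chain is central, the ordered products $\prod x_j^{a_j}$ with $0\le a_j<p$ exhaust $U/V_n$. So the ordered monomials $\prod(x_j-1)^{a_j}$ form a basis of $P_n$.

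Such a monomial has norm at most $\prod\alpha_j^{a_j}$, and these bounds add up to $\|P_n\|$. By \eqref{span} they are equalities and the basis is adapted.

The monomials in the hit indices form a basis of $Q=k[AV_n/V_n]$, so $\|Q\|=\theta_n(A)$. As a normed $A$-module,
\[
P_n=\bigoplus_e Qe ,
\]
where $e$ runs over the monomials in the missed indices and $Qe$ is a copy of $Q$ with norm scaled by $|e|$. The elements $e$ span the coinvariants, which gives (a). For finitely generated $A$ we also get $r_A(P_n)=r_A(Q)$.

Let $M$ be a $W$-module for $A$ with $\|M\|>0$, and take $n$ so large that $A\cap V_n$ acts trivially on it. Let $(m_i)$ be an adapted basis. Then $Q\otimes M$ is free over $Q$ on the elements $1\otimes m_i$. For a monomial $u\in Q$, the vector $u(1\otimes m_i)$ has norm at most $|u||m_i|$, and these bounds add up to $\|Q\otimes M\|$. By \eqref{span} again, $Q\otimes M$ is a direct sum of scaled copies of $Q$. Hence
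\[
r_A(Q)=r_A(Q\otimes M)\le r_A(M)
\]
by Lemma~\ref{tensor}. This proves (b).
\end{proof}

\begin{Theorem}\label{thin}
Let $G$ be a profinite group with PWG, and let $\Lambda$ be a thin abstract subgroup. Then $G$ has a PWG quotient in which $\Lambda$ has finite image.
\end{Theorem}

\begin{proof}
We may assume that $W$ vanishes only at $1$ and that $\Lambda\le U$. Put
\[
H=\overline\Lambda,\qquad \gamma=\grad_W(U),\qquad s=[G:U].
\]
The group $H\cap V_n$ is generated by one element of weight $\alpha_j$ for each index $j\ge n$ hit by $H$. If $\theta_n(H)$ is bounded, the total weight of these elements tends to $0$, and Lemma~\ref{relators} finishes the proof.

Otherwise choose $n$ such that $V_n=U_\alpha$ for some $\alpha$ and $\theta=\theta_n(H)>s/\gamma$. Let $\Lambda_1,\dots,\Lambda_s$ be the conjugates of $\Lambda$ under a transversal of $U$ in $G$, and let $H_1,\dots,H_s$ be their closures. Since $W$ is $G$-invariant, $\theta_n(H_i)=\theta$ for all $i$.

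Let $N\le V_n$ be the normal closure of $H\cap V_n$ in $G$, and put $\overline U=U/N$. The image of $H$ in $G/N$ is finite. So it is enough to show that
\begin{equation}\label{goal}
\grad_W(\overline U)\ge\gamma-s/\theta .
\end{equation}

Let $M_0$ be a $W$-module for $\overline U$ with $\|M_0\|>0$, and put $M=M_0\otimes P_n$. By Lemmas~\ref{tensor} and~\ref{regular}(a),
\begin{equation}\label{reduce}
r_{\overline U}(M)\le r_{\overline U}(M_0),\qquad \|M_{H_i}\|\le\|M\|/\theta .
\end{equation}

Write $\iota_i:M\to M^s$ for the inclusion of the $i$th summand. In $I_U(M)\oplus M^s$ consider the elements
\begin{equation}\label{inner}
h*m-\iota_i\big((h-1)m\big)\qquad(h\in H_i,\ m\in M).
\end{equation}
They depend continuously on $h$ and lie in a finite space. So there is a subgroup $A_i\le H_i$, generated by finitely many elements of $\Lambda_i$, such that the elements \eqref{inner} with $h\in A_i$ already have the same span. Since $\Lambda_i$ is thin,
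\[
\grad_W(A_i)\le0 .
\]

Let $e_1,\dots,e_s$ be the standard basis of $k[[U]]^s$, each of weight $1$. Let $\Delta$ be the quotient of $I_U\oplus k[[U]]^s$ by the closed submodule generated by all $(h-1)-e_i(h-1)$ with $h\in A_i$. Then $\Delta(M)$ is the quotient of $I_U(M)\oplus M^s$ by all the elements \eqref{inner}. We estimate $\|\Delta(M)\|$ from both sides.

\smallskip
\emph{Upper bound.} If $h\in H_i\cap V_n$, then $h$ acts trivially on $M$, so $h*m$ vanishes in $\Delta(M)$. These elements $h$ generate $N$ as a normal subgroup of $U$. Hence the map $I_U(M)\to\Delta(M)$ factors through $I_{\overline U}(M)$, without increasing norms. Its cokernel is $\bigoplus_iM_{H_i}$. By \eqref{span} and \eqref{reduce},
\begin{equation}\label{upper}
\|\Delta(M)\|\le\|I_{\overline U}(M)\|+\frac s\theta\,\|M\| .
\end{equation}

\emph{Lower bound.} Let $\varepsilon>0$. By Lemma~\ref{regular}(b) there is $l$ with $r_{A_i}(P_l)\le1+\varepsilon$ for all $i$. Put $M'=M\otimes P_l$. Then $r_{A_i}(M')\le1+\varepsilon$ by Lemma~\ref{tensor}.

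The space $\Delta(M')$ is the quotient of $I_U(M')\oplus(M')^s$ by the images of the spaces $I_{A_i}(M')$ under maps that do not increase norms. By \eqref{quot},
\[
\|\Delta(M')\|\ge\big((1+\gamma)+s-s(1+\varepsilon)\big)\|M'\| .
\]
Lemma~\ref{tensor} now gives $\|\Delta(M)\|\ge(1+\gamma-s\varepsilon)\|M\|$. As $\varepsilon$ is arbitrary,
\[
\|\Delta(M)\|\ge(1+\gamma)\|M\| .
\]

Combining this with \eqref{upper} and \eqref{reduce}, we get $r_{\overline U}(M_0)\ge1+\gamma-s/\theta$. This is \eqref{goal}.
\end{proof}

\section{Proofs of the main results}

\subsection{Constructing the quotient}

\begin{proof}[Proof of Theorem~\ref{main}]
Map $\Gamma$ densely to a profinite PWG group $G_0$. By the proof of Proposition~\ref{classes}, we can take $G_0$ to be pro-$p$ in the two cases named at the end of the theorem.

Enumerate the finitely generated subgroups of $\Gamma$ and the members of $\mathcal F$ as $\Lambda_1,\Lambda_2,\dots$. We construct epimorphisms of PWG groups $G_0\to G_1\to\cdots$ as follows.
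\begin{itemize}
\item If $\Lambda_i\in\mathcal F$, make its image finite by Theorem~\ref{thin}.
\item If $\Lambda_i$ is cyclic, make its image finite by Lemma~\ref{relators}, using $W(g^{p^l})\to0$.
\item Otherwise make its image finite or of finite index in the image of $\Gamma$, by Theorem~\ref{key} and Lemma~\ref{abstract}.
\end{itemize}

In a finitely generated virtually pro-$p$ group, the closure of the union of a chain of non-open subgroups is not open. Indeed, open pro-$p$ subgroups have finite Frattini quotients. All $G_i$ are infinite by Corollary~\ref{infinite}. So by Zorn's lemma they have a common quotient $G$ which is just-infinite as a profinite group.

Let $\Omega$ be the image of $\Gamma$ in $G$. It is infinite, residually finite and torsion. Hence it is virtually $p$-torsion, and $p$-torsion if $G_0$ is pro-$p$. Properties (ii) and (iii) hold by construction.

Let $1\ne K\trianglelefteq\Omega$. The closure of $K$ is open in $G$. By the Frattini argument, some finitely generated subgroup of $K$ has open closure. That subgroup is infinite, so it has finite index by (ii). Thus $\Omega$ is just-infinite.

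Finally, let $\Omega_1\le\Omega$ have finite index, with normal core $\Omega_0$. Let $K\trianglelefteq\Omega_1$ have infinite index. Then $K$ is locally finite by (ii). The conjugates of $K\cap\Omega_0$ are normal in $\Omega_0$, so they generate a locally finite normal subgroup of $\Omega$. This subgroup cannot have finite index, so it is trivial.

Hence $K$ is finite and has finitely many conjugates. By Dicman's lemma its normal closure is finite, and therefore trivial. So $\Omega$ is hereditarily just-infinite.
\end{proof}

Corollary~\ref{cor} follows from Theorem~\ref{main} and Proposition~\ref{classes}.

\subsection{The three counterexamples}

\begin{proof}[Proof of Theorem~\ref{limits}]
(a) We use Golod's construction \cite{Go}. Give the three generators of a free group $F$ a common weight $w\in(1/3,1/2)$. Every pair $Y\subset F$ then has weight less than $1$. By \eqref{golod} we can impose relators $R_{l(Y)}(Y)$ for all pairs $Y$, with total weight less than $3w-1$. The resulting group has PWD, and all its $2$-generated subgroups are finite $p$-groups.

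Let $\Omega$ be an infinite residually finite quotient, and let $g\in\Omega$. Take a normal subgroup $V$ of finite index and $1\ne h\in V$. The nontrivial normal subgroup $V\cap\langle g,h\rangle$ of the finite $p$-group $\langle g,h\rangle$ meets its center. So $C_\Omega(g)$ meets every such $V$ nontrivially, and is therefore infinite.

If $\Omega$ were globally zero-one, the centralizers of its generators would have finite index. Then $\Omega$ would be a finitely generated virtually abelian torsion group, hence finite. This is a contradiction.

\smallskip
(b) Let $p$ be odd. The group $C_2*C_2*C_2$ has a free subgroup of rank $2$ and index $2$, so it has PWG by Proposition~\ref{classes}(b). Use Lemma~\ref{relators} to kill a high $p$-power of every element of this subgroup. We obtain a PWG group $\Gamma$ with a $p$-torsion subgroup $\Lambda$ of index $2$, generated by three involutions outside $\Lambda$.

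The product of any two involutions of $\Gamma$ has odd order, so all involutions are conjugate. Fix one of them, $z$. Every element outside $\Lambda$ has a power which is an involution. Hence every proper normal subgroup $N$ lies in $\Lambda$.

Suppose that $g$ centralizes $z$ modulo $N$. Then $zz^g\in N$ has odd order, so $z^g=z^n$ for some $n\in\langle zz^g\rangle\le N$. It follows that $C_\Gamma(z)$ maps onto $C=C_{\Gamma/N}(zN)$.

If $C$ is finite, then $\Gamma/N$ is finite. This is by Shunkov's theorem \cite{Sh} that a torsion group with an involution whose centralizer is finite is locally finite. If $C$ has finite index, then $\Gamma/N$ is generated by a finite conjugacy class of involutions, and it is finite by Dicman's lemma. So $C_\Gamma(z)$ has the required property.

\smallskip
(c) Kionke and Schesler \cite{KS} constructed a finitely generated residually finite just-infinite group $\Gamma$ with $b_1^{(2)}(\Gamma)>0$. Its only infinite quotient is $\Gamma$ itself. Suppose that $\Gamma$ is locally zero-one.

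Choose a subgroup $V=\langle x_1,\dots,x_d\rangle$ of finite index with $b_1^{(2)}(V)>1$. No subgroup of finite index in $V$ is $2$-generated, so all $2$-generated subgroups of $V$ are finite. By the solution of the restricted Burnside problem \cite{Ze}, $V$ has an element $a$ of order $n>d$.

Every cocycle $c:V\to\ell^2(V)$ is cohomologous to one vanishing on $a$. Such a cocycle is inner on the finite group $\langle a,x_i\rangle$, so
\[
c(x_i)\in(x_i-1)\,\ell^2(V)^{\langle a\rangle}.
\]
This space has von Neumann dimension at most $1/n$. Hence $b_1^{(2)}(V)\le d/n<1$, a contradiction.
\end{proof}

\end{document}
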